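\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\HH{\mathcal H}
\DeclareMathOperator*{\argmax}{argmax}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title{Chernoff's distribution in every dimension:\\
analyticity, strong log-concavity and the concave majorant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The limit laws of cube root asymptotics are the laws of the location of the
maximum of a self-similar Gaussian field on $\R^d$ with a negative quadratic
drift. For Brownian motion on the line this is Chernoff's distribution, which
is understood through Airy functions. For $d\ge2$ only continuity of the
distribution function was known. We prove, for every $d$ and every Hurst index
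$H\in(0,1)$, that the law has an entire, strictly log-concave density $f$. We
also determine the logarithmic tails of $f$ and show that the concave majorant
of the field is locally polyhedral. If the field has a smooth positive spectral
density, then all eigenvalues of $-\nabla^2\log f(t)$ are of exact order
$(1+|t|)^{2-2H}$. In particular $f$ is strongly log-concave, which extends the
property conjectured by Balabdaoui and Wellner to all dimensions. The proof
rests on Pr\'ekopa's theorem and on an identity obtained by deforming the
parameter space. No special functions are used.
\end{abstract}

\section{Introduction}
Let $W$ be two-sided Brownian motion. The law of $\argmax_t\{W(t)-t^2\}$ first
appeared in Chernoff's work on estimating a mode \cite{Ch}. It was expressed in
Airy functions in \cite{DS,Te,Gr}, and Groeneboom, Lalley and Temme \cite{GLT}
gave a short derivation from a parabolic differential equation. Our knowledge
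of the shape of this law comes from these formulas. The density is analytic, and
its logarithm behaves as $-\frac23|t|^3$. The concave majorant of $W(t)-t^2$
has finitely many vertices on bounded intervals \cite{Gr,Gr11}. Balabdaoui and
Wellner \cite{BW} proved that the density is log-concave and conjectured that it
is strongly log-concave, and Zhang and Zhou \cite{ZZ} recently proved this
conjecture. Both papers work with the zeros of the Airy function.

Chernoff's law is the simplest member of a large family. Let $H\in(0,1)$, and
let $\mu$ be a finite symmetric measure on the unit sphere of $\R^d$ which is
not concentrated on a proper linear subspace. Let $G$ be the continuous centered
Gaussian field with $G(0)=0$ and
\begin{equation}\label{gamma}
\E\{G(x)-G(y)\}^2=\gamma(x-y),\qquad
\gamma(x)=\int|\omega\cdot x|^{2H}\,\mu(d\omega).
\end{equation}
These are all the centered $H$-self-similar Gaussian fields with stationary,
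nondegenerate increments. For a positive definite matrix $V$, put
\begin{equation}\label{Z}
Z=\argmax_{t\in\R^d}\{G(t)-t'Vt\}.
\end{equation}
The maximizer is almost surely unique \cite[Lemma 2.6]{KP}. With $H=1/2$,
(\ref{Z}) is the limit found by Kim and Pollard \cite{KP} for cube root
estimators such as the maximum score and least median of squares estimators.
Other values of $H$ arise in isotonic regression with long range dependence
\cite{AH}, and in Burgers turbulence \cite{SAF,VDFN}.

The derivation in \cite{GLT} uses the Markov property, which is not available
when $d\ge2$ or $H\ne1/2$. For $d\ge2$, the best general result we know is that
of Cattaneo, Cox, Jansson and Nagasawa \cite{CCJN}. They allow more general
drifts and prove that the distribution function of $Z$ is continuous. They
report that a density was known to exist only for twice differentiable fields.

We show that the properties listed above do not depend on the Airy formulas.
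Let $\HH$ be the Cameron--Martin space of $G$, with norm $\|\cdot\|$.

\begin{theorem}\label{th1}
For all $d,H,\mu$ and $V$, the vector $Z$ has a density $f$ with the following
properties.
\begin{enumerate}
\item[(i)] $f$ is even, positive and strictly log-concave, and it extends to an
entire function on $\C^d$.
\item[(ii)] $-\nabla^2\log f(t)\le C(1+|t|)^{2-2H}I_d$ for all $t\in\R^d$.
\item[(iii)] As $T\to\infty$, $T^{2H-4}\log f(Tt)\to-J(t)$ locally uniformly,
where
$$
J(t)=\tfrac12\inf\bigl\{\|h\|^2:h\in\HH,\ h(x)\le x'Vx+2t'Vx\text{ for all }x\bigr\}
\asymp|t|^{4-2H}.
$$
\end{enumerate}
\end{theorem}

Call $G$ \emph{elliptic} if $\mu$ has a positive $C^\infty$ density on the
sphere. For $d=1$ this always holds. The next theorem is our main result.

\begin{theorem}\label{th2}
If $G$ is elliptic, there are constants $0<c\le C<\infty$ such that
$$
c(1+|t|)^{2-2H}I_d\ \le\ -\nabla^2\log f(t)\ \le\ C(1+|t|)^{2-2H}I_d,
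\qquad t\in\R^d.
$$
In particular, $f$ is strongly log-concave.
\end{theorem}

\begin{theorem}\label{th3}
For all $d,H,\mu$ and $V$, and every compact $S\subset\R^d$, the expected number
of points which maximize $x\mapsto G(x)-(x-p)'V(x-p)$ for some $p\in S$ is
finite. Consequently the least concave majorant of $G(x)-x'Vx$ is almost surely
polyhedral on every bounded set.
\end{theorem}

\begin{remark}{\rm
Fractional Brownian motion on $\R^d$ is elliptic. So is the limit field of the
multivariate version of Chernoff's estimator (the center of the ball of given
radius which contains the most observations), provided the sampling density is
smooth and positive on the boundary of the optimal ball. For the maximum score
estimator one has $\gamma(x)=E\,g(U)|U\cdot x|$, where $U$ is a vector of
regressors and $g$ is a conditional density \cite{CCJN}. This is elliptic if
$g$ times the density of $U$ is a positive Schwartz function. With an intercept
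or discrete regressors ellipticity can fail, but Theorems \ref{th1} and
\ref{th3} still apply.}
\end{remark}

\begin{remark}{\rm
The lower bound in Theorem \ref{th2} needs some hypothesis. If
$G(x)=W_1(x_1)+W_2(x_2)$ with independent Brownian motions and $V=I_2$, then $f$
is a product, and $\partial_2^2\log f(t_1,0)$ does not depend on $t_1$.}
\end{remark}

We express $f(t)$ through the expected inverse of an exponential integral of $G$
minus a barrier. Such expectations were used by Molchan \cite{Mo99} for
persistence probabilities, and related ones by Dieker and Yakir \cite{DY} for
Pickands constants. Because the drift is quadratic, the barrier is affine in
$t$, and Pr\'ekopa's theorem \cite{Pr} gives log-concavity. A similar
combination of symmetry and Pr\'ekopa's theorem is used by Aronow and Lopatto
\cite{AL} for the free energy of a spin glass. This argument gives no lower bound
on the curvature. For that we use an identity of virial (Pohozaev) type, and a
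property of near-extremals of the Poincar\'e inequality which is familiar from
the stability theory of that inequality \cite{CF}.

Theorems \ref{th1}, \ref{th2} and \ref{th3} are proved in Sections \ref{s2},
\ref{s3} and \ref{s4}, respectively. Two analytic lemmas are proved in the
appendices. Standard facts on Gaussian measures can be found in \cite{Bo}.

\section{A log-concave functional and the density of the location of the maximum}
\label{s2}
The substitution $t\mapsto V^{-1/2}t$ preserves the class (\ref{gamma}) and
ellipticity, so we take $V=I_d$. We write
$$
X(t)=G(t)-|t|^2,\qquad b_t(x)=|x|^2+2t\cdot x,\qquad w(x)=\min(|x|,1).
$$
Let $B(t,R)$ denote an open ball, and let $B_R=B(0,R)$. The constants $c,C>0$
depend only on $d,H,\mu$ and may change from line to line. For $\psi\in\HH$, let
$G[\psi]$ be the linear functional of $G$ with $\E\,G[\psi]G(x)=\psi(x)$.

Self-similarity and Borell's inequality give
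$\P\{\sup_{B_r}|G|\ge u\}\le C\exp(-cu^2r^{-2H})$. Hence $G(x)=o(|x|)$ almost
surely. Since $G(Z)\ge|Z|^2$, summing over dyadic shells gives
\begin{equation}\label{tail}
\P\{|Z|\ge r\}\le C\exp(-cr^{4-2H}),\qquad r\ge0.
\end{equation}

The following elements of $\HH$ are constructed in Appendix A.

\begin{lemma}\label{CM}
\begin{enumerate}
\item[(i)] For each $R>0$ there is a linear map $e\mapsto\ell_{e,R}$ from $\R^d$
to $\HH$ such that $\ell_{e,R}(x)=e\cdot x$ on $B_R$ and
$\|\ell_{e,R}\|\le C|e|R^{1-H}$.
\item[(ii)] There is $\kappa\in\HH$ with $w\le\kappa\le Cw$ such that the Gaussian
field $\zeta(t)=\{G(t+\cdot)-G(t)\}[\kappa]$ has a continuous version.
\item[(iii)] Let $G$ be elliptic. Suppose that $\psi$ is smooth, is supported in
a ball of radius $\rho$, and satisfies $|\partial^\alpha\psi|\le M\rho^{-|\alpha|}$
for $|\alpha|\le d+1$. Then $\psi-\psi(0)\in\HH$, with norm at most $CM\rho^{-H}$.
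\end{enumerate}
\end{lemma}

Let $\beta>0$, let $A$ be a centered ball or $\R^d$, and let the \emph{barrier}
$b$ be a continuous function. If $A=\R^d$, we require that $b(x)-|x|$ is bounded
below. Define
$$
I_{\beta,A}(b)=\int_Ae^{\beta(G(x)-b(x))}\,dx,\qquad
F_{\beta,A}(b)=\E\,\frac1{I_{\beta,A}(b)}.
$$
Then $F_{\beta,A}(b)$ is finite, increasing in $b$ and decreasing in $A$.

\begin{lemma}\label{basic}
The functional $F=F_{\beta,A}$ is log-concave in $b$. Moreover, for $\psi\in\HH$,
$r>0$ and a continuous function $D$,
\begin{align}
F(b+\psi)&=\E\Bigl[I_{\beta,A}(b)^{-1}e^{-G[\psi]-\|\psi\|^2/2}\Bigr],\label{cm}\\
F\bigl(D(t+\cdot)-D(t)\bigr)&=\E\,\frac{e^{\beta(G-D)(t)}}{\int_{t+A}e^{\beta(G-D)}},
\label{shift}\\
F_{\beta,A}(b)&=r^{-d}F_{\beta r^H,A/r}\bigl(r^{-H}b(r\,\cdot)\bigr).\label{scale}
\end{align}
\end{lemma}

\begin{proof}
Let $A$ be bounded, and replace the integral by a Riemann sum over finitely many
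points $x_j$. The logarithm of the sum is jointly convex in the vectors
$(G(x_j))$ and $(b(x_j))$. Pr\'ekopa's theorem says that integrating out some of
the variables of a log-concave function leaves a log-concave function. So the
expected inverse of the sum is log-concave in $b$. Dominated convergence extends
this to the integral, and then to $A=\R^d$. The three identities are the
Cameron--Martin formula, stationarity of the increments, and self-similarity.
\end{proof}

The next bounds are uniform in $\beta$.

\begin{lemma}\label{bounds}
Let $\theta\ge0$.
\begin{enumerate}
\item[(i)] If $A\supset B_1$ and $b(x)\le\theta|x|$ on $B_1$, then
$F_{\beta,A}(b)\le e^{C(1+\theta^2)}$.
\item[(ii)] If $\beta\ge C$ and $b(x)\ge|x|-\theta w(x)$ on $A$, then
$F_{\beta,A}(b)\ge e^{-C(1+\theta^2)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By monotonicity and (\ref{cm}),
$F_{\beta,A}(b)\le F_{\beta,B_1}(\theta\kappa)\le
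\E[e^{-\theta G[\kappa]}/I_{\beta,B_1}(0)]$.
Replace $G$ by $G(t+\cdot)-G(t)$ and average over $t\in B_{1/2}$. For these $t$
we have $B(t,1)\supset B_{1/2}$, so the bound becomes
$$
\frac1{|B_{1/2}|}\,\E\int_{B_{1/2}}
\frac{e^{-\theta\zeta(t)}e^{\beta G(t)}}{\int_{B(t,1)}e^{\beta G}}\,dt
\le C\,\E\exp\Bigl(\theta\sup_{B_{1/2}}|\zeta|\Bigr)\le e^{C(1+\theta^2)}.
$$

(ii) Let $F=F_{\beta,\R^d}$ and $D(x)=|x|$. By (\ref{shift}),
$t\mapsto F(D(t+\cdot)-D(t))$ is the density of the mean of the random
probability measure proportional to $e^{\beta(G-D)}$. This density is at most
$F(D)$, by the triangle inequality. As $\beta\to\infty$, the random measure
concentrates on the compact set of maximizers of $G-D$. So for large $\beta$
some fixed ball carries half of the mean measure, and $F(D)\ge c$. By
(\ref{cm}) and the Cauchy--Schwarz inequality,
$$
F(D)^2\le F(D+\theta\kappa)\,F(D-\theta\kappa)\,e^{\theta^2\|\kappa\|^2}.
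$$
Now apply (i) to $D+\theta\kappa$, and use $F_{\beta,A}(b)\ge F(D-\theta\kappa)$.
\end{proof}

Put $f_\beta(t)=F_{\beta,\R^d}(b_t)$ and $f_{\beta,R}(t)=F_{\beta,B_R}(b_t)$.
These functions are even. They are log-concave, because $b_t$ is affine in $t$.
Let $\Pi_\beta$ be the random probability measure proportional to
$e^{\beta X(t)}dt$. By (\ref{shift}), $f_\beta$ is the density of $\E\Pi_\beta$,
which converges weakly to the law of $Z$ as $\beta\to\infty$.

For a given $t$ we use the notation
\begin{equation}\label{notation}
T=\max(1,|t|),\qquad\Lambda=T^{2-H},\qquad L=R/T,\qquad b=\Lambda b_{t/T}.
\end{equation}
Then $b\ge|x|-3\Lambda w$ on $\R^d$ and $b\le3\Lambda|x|$ on $B_1$. By (\ref{scale}),
\begin{equation}\label{rescale}
f_{\beta,R}(t+se)=T^{-d}F_{\beta T^H,B_L}\bigl(b+2sT^{1-H}e\cdot x\bigr),
\qquad s\in\R,\ e\in\R^d.
\end{equation}
From now on $R$ ranges over $2,4,8,\dots$

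\begin{lemma}\label{limit}
There are a sequence $\beta_n\to\infty$ and entire functions $f_R$ and $f$ such
that $f_{\beta_n,R}\to f_R$ and $f_R\to f$, locally uniformly on $\C^d$. The
function $f$ is a density of $Z$. For $t\in\R^d$,
\begin{align}
&e^{-C\Lambda^2}\le f(t)\le f_R(t)\le Ce^{-c\Lambda^2},&&R\ge4T,\label{size}\\
&|\nabla^2\log f(t)-\nabla^2\log f_R(t)|\le C\exp(-cR^{4-2H}),&&R\ge CT.\label{hess}
\end{align}
\end{lemma}

\begin{proof}
Let $u$ be either $f_{\beta,R}$ or $f_{\beta,R}-f_{\beta,2R}$, and let
$\ell_t=\ell_{2t,2R}$. By (\ref{cm}),
\begin{equation}\label{mix}
u(t)=\E\bigl[N\exp(-G[\ell_t]-\|\ell_t\|^2/2)\bigr],
\end{equation}
where $N\ge0$ does not depend on $t$ and has moments of all orders. So $u$ is
entire, and $|u(t+iy)|\le u(t)e^{\|\ell_y\|^2/2}$. By the Cauchy--Schwarz
inequality, $2u(t)\le\{u(t+s)+u(t-s)\}e^{\|\ell_s\|^2/2}$. Averaging over
$s\in B_1$, we obtain
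\begin{equation}\label{complex}
|u(t+iy)|\le C\exp\bigl\{C(1+|y|^2)R^{2-2H}\bigr\}\int_{B(t,1)}u.
\end{equation}
For $s\in B(t,1)$ we have $B(s,R)\supset B(t,1)$, so (\ref{shift}) gives
$\int_{B(t,1)}f_{\beta,R}\le1$. Montel's theorem and a diagonal argument now
give $\beta_n$ and $f_R$. The functions $f_R$ decrease in $R$ on $\R^d$, and
(\ref{complex}) passes to the limit.

Again by (\ref{shift}),
$$
f_{\beta,R}(s)-f_\beta(s)=\E\Bigl[\frac{e^{\beta X(s)}}{\int_{B(s,R)}e^{\beta X}}\,
\Pi_\beta\bigl(B(s,R)^c\bigr)\Bigr].
$$
If $R\ge2|t|+2$, the integral of this over $s\in B(t,1)$ is at most
$\E\Pi_\beta(B_{R/2}^c)$. Let $\beta=\beta_n\to\infty$. We find that
$f_R(s)\,ds-\P\{Z\in ds\}$ is a nonnegative measure, and that its mass on
$B(t,1)$ is at most $\P\{|Z|\ge R/2\}$. So $f_R$ decreases to a density $f$ of
$Z$. By (\ref{tail}) and (\ref{complex}),
$$
|(f_R-f_{2R})(t+iy)|\le C\exp\bigl\{C(1+|y|^2)R^{2-2H}-cR^{4-2H}\bigr\},
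\qquad R\ge2|t|+2.
$$
This is summable over $R$. So the convergence is locally uniform on $\C^d$, and
$f$ is entire.

The lower bound in (\ref{size}) follows from (\ref{rescale}) and Lemma
\ref{bounds}(ii). For the upper bound it suffices to take $4T\le R<8T$. Then
$\int_{B(t,1)}f_R\le\P\{|Z|\ge|t|-1\}+\P\{|Z|\ge2T\}$, and we apply (\ref{tail})
and (\ref{complex}).

Finally let $R\ge6T$. On the complex unit ball about $t$ we have
$|f-f_R|\le C\exp(-cR^{4-2H})$ and $|f_R|\le C\exp(CR^{2-2H})$. By Cauchy's
estimates and (\ref{size}), the left side of (\ref{hess}) is at most
$C\exp(-cR^{4-2H}+CR^{2-2H}+CT^{4-2H})$. This proves (\ref{hess}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
(i) Evenness and log-concavity pass to the limit, and positivity is part of
(\ref{size}). If $\log f$ were affine on a segment, then by analyticity it would
be affine on a whole line. This contradicts (\ref{size}).

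(ii) By (\ref{mix}), $\log f_R(t)+\|\ell_t\|^2/2$ is convex. So
$-\nabla^2\log f_R\le CR^{2-2H}I_d$. Apply (\ref{hess}) with $R$ of order $T$.

(iii) Here $T\to\infty$ is a free parameter and $\Lambda=T^{2-H}$. The vector
$Z/T$ is distributed as the maximizer of $\Lambda^{-1}G(x)-|x|^2$. We apply
Schilder's theorem to $\Lambda^{-1}G$ in the separable Banach space of
continuous functions $g=o(|x|^2)$, with norm $\sup|g(x)|/(1+|x|^2)$. Let $O$ be
an open ball. The set of $g$ for which $g-|x|^2$ has a maximizer in $\bar O$ is
closed, and the set for which all maximizers lie in $O$ is open.

The map $h\mapsto h(t+\cdot)-h(t)$ is an isometry of $\HH$. So $J(t)$ is the
infimum of $\|h\|^2/2$ over those $h$ for which $t$ maximizes $h-|x|^2$.
Subtracting $\varepsilon\{\kappa(\cdot-t)-\kappa(-t)\}$ from such an $h$ makes
$t$ the only maximizer. Hence all limit points of
$\Lambda^{-2}\log\P\{Z/T\in O\}$ lie between $-\inf_OJ$ and $-\inf_{\bar O}J$.
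The function $J$ is convex. It is finite, because $-\theta\kappa\le b_t$ for
large $\theta$. So $J$ is continuous, and the two infima agree.

The convex functions $t\mapsto-\Lambda^{-2}\log f(Tt)$ are locally uniformly
bounded, by (\ref{size}), and hence locally equicontinuous. Any subsequential
limit has the same infimum as $J$ on every ball, so it equals $J$. The order of
$J$ follows from (\ref{size}).
\end{proof}

\begin{remark}{\rm
For Brownian motion on the line and $t>0$, the optimal $h$ follows the barrier
on $[-t,0]$ and is constant on either side of this interval. This gives
$J(t)=\frac23t^3$, in agreement with \cite{Gr}. Tail estimates for Burgers
turbulence with self-similar Gaussian data go back to \cite{Mo97}.}
\end{remark}

\section{Deformations of space and the curvature of $\log f$}\label{s3}
In this section $G$ is elliptic. Fix $t$, $R$ and a unit vector $e$, and use the
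notation (\ref{notation}). We write
$$
\beta=\beta_nT^H,\qquad A=B_L,\qquad F=F_{\beta,A},\qquad I=I_{\beta,A}(b),
\qquad\ell=\ell_{e,L}.
$$
The index $n$ is large, depending on $t$ and $R$. No constant depends on
$t,R,e$ or $n$.

Let $E$ denote expectation under the probability measure $I^{-1}d\P/F(b)$.
Define a random measure $\nu$ on $A$, and its mean $\lambda$, by
$$
\nu(dx)=\beta I^{-1}e^{\beta(G(x)-b(x))}\,dx,\qquad\lambda=E\nu.
$$
One may think of $\lambda$ as the pressure which the barrier exerts on the
field. For $\psi,\psi'\in\HH$ put
$$
Q(\psi,\psi')=\langle\psi,\psi'\rangle-{\rm Cov}_E(G[\psi],G[\psi']),\qquad
q=Q(\ell,\ell),\qquad\eta=G[\ell]-EG[\ell].
$$
By (\ref{cm}), $Q$ is the second derivative of $-\log F$ at $b$. Thus
$0\le Q(\psi,\psi)\le\|\psi\|^2$, and (\ref{rescale}) gives
\begin{equation}\label{goal}
-\partial_e^2\log f_{\beta_n,R}(t)=4T^{2-2H}q.
\end{equation}
We have to bound $q$ from below.

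Let $E_\theta$ be defined as $E$, with $b$ replaced by $b+\theta\ell$, also in
the definition of $\nu$. The Cameron--Martin formula gives
\begin{equation}\label{tilt}
E_\theta\Phi(G,\nu)=E\bigl[\Phi(G+\theta\ell,\nu)e^{-\theta\eta}\bigr]\big/Ee^{-\theta\eta}.
\end{equation}
For fixed $\beta$, $I^{-1}$ has moments of all orders and $\nu$ has mass
$\beta$. This justifies all differentiations under the expectation below. We
write $\partial_\psi$ for the derivative of a functional of $G$ in the direction
$\psi\in\HH$, and $\nabla$ for its gradient in $\HH$.

\begin{lemma}\label{tools}
Let $\psi\in\HH$.
\begin{enumerate}
\item[(i)] Let $\Phi$ be locally Lipschitz in the direction $\psi$, and let
$\Phi$ and $\partial_\psi\Phi$ have moments of all orders. Then
$E[\Phi\,\nu(\psi)]=E[\partial_\psi\Phi-\Phi\,G[\psi]]$. In particular,
$EG[\psi]=-\lambda(\psi)$ and $E[\eta\,\nu(\psi)]=Q(\ell,\psi)$.
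\item[(ii)] $E\exp(G[\psi]-EG[\psi])\le\exp(\|\psi\|^2/2)$.
\item[(iii)] If $\Phi$ is a polynomial in finitely many variables $G[\psi_j]$, then
$$
\Bigl|\frac d{d\theta}E_\theta\Phi\Bigr|_{\theta=0}\le\sqrt q\,\bigl(E\|\nabla\Phi\|^2\bigr)^{1/2}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is Gaussian integration by parts, since $\partial_\psi\log I=\nu(\psi)$.

For (ii), note that $\theta\mapsto\log F(b+\theta\psi)$ is concave, with
derivative $\lambda(\psi)$ at zero. So (\ref{cm}) gives
$Ee^{G[\psi]}=e^{\|\psi\|^2/2}F(b-\psi)/F(b)\le e^{\|\psi\|^2/2-\lambda(\psi)}$.

For (iii), let $\psi_1,\dots,\psi_m$ be orthonormal. Under $E$, the vector
$(G[\psi_j])_j$ has a log-concave density with respect to the standard Gaussian
measure. This follows from the proof of Lemma \ref{basic}, applied to the field
$G-\sum_jG[\psi_j]\psi_j$. By the Brascamp--Lieb inequality \cite{BL}, such a
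measure satisfies the Poincar\'e inequality with constant one. So the bilinear
form
$$
\mathcal E(\Phi,\Phi')=E\langle\nabla\Phi,\nabla\Phi'\rangle-{\rm Cov}_E(\Phi,\Phi')
$$
is nonnegative definite. We have $\mathcal E(\eta,\eta)=q$. By (\ref{tilt}), the
derivative in (iii) equals $E[\partial_\ell\Phi-\eta\Phi]=\mathcal E(\eta,\Phi)$.
The Cauchy--Schwarz inequality for $\mathcal E$ finishes the proof.
\end{proof}

We next show that a definite part of the pressure acts away from the origin.

\begin{lemma}\label{pressure}
There are constants $r\in(0,1)$ and $L_0\ge3$, and a smooth function $k\ge0$
supported in $\{r/2\le|x|\le L_0+1\}$, all depending only on $d,H,\mu$, such that
$$
\lambda(k)\ge c\Lambda,\qquad\lambda(\kappa)\le C\Lambda,
$$
whenever $L\ge L_0+2$ and $n$ is large.
\end{lemma}

\begin{proof}
By concavity and Lemma \ref{bounds},
$\Lambda\lambda(\kappa)\le\log F(b)-\log F(b-\Lambda\kappa)\le C\Lambda^2$.

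For the other bound, let $r$ be small and $L_0=2+r^{H-1}$. Choose $k$ with $k=1$
on $\{r\le|x|\le L_0\}$, and put $\theta=\Lambda(1+r^{H-1}L_0)$. We have
$b\ge-\Lambda$ and $b\ge\Lambda|x|(|x|-2)$. So $b+\theta k\ge r^{H-1}|x|$ for
$|x|\ge r$, and $b+\theta k\ge-2\Lambda|x|$ everywhere. Therefore
$$
r^{-H}(b+\theta k)(ry)\ge|y|-(1+2\Lambda r^{1-H})\,w(y),\qquad y\in\R^d.
$$
By (\ref{scale}) and Lemma \ref{bounds}(ii),
$F(b+\theta k)\ge cr^{-d}\exp(-C\Lambda^2r^{2-2H})$ for large $n$, with
constants that do not depend on $r$. By (\ref{rescale}) and (\ref{size}),
$F(b)\le Ce^{-c\Lambda^2}$ for large $n$. So we can fix $r$ so small that
$F(b+\theta k)/F(b)\ge e^{c\Lambda^2}$ for all $\Lambda\ge1$. Concavity now gives
$\theta\lambda(k)\ge c\Lambda^2$.
\end{proof}

Assume $L\ge L_0+2$ from now on. We deform space along the vector field
$a(x)=k(x)e$. Its flow $\varphi_\theta$ preserves $A$ and is the identity near
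the origin. Put
$$
N(u,v)=\{a(u)-a(v)\}\cdot\nabla\gamma(u-v),\qquad
\Gamma(u,v)=\tfrac14\{N(u,0)+N(v,0)-N(u,v)\},
$$
with $N(u,u)=0$. The kernel $\Gamma$ is symmetric. The function $\gamma$ is
homogeneous and smooth away from zero, and
$$
\varphi_\theta(u)-\varphi_\theta(v)=u-v+\theta\{a(u)-a(v)\}+O(\theta^2|u-v|).
$$
Hence, uniformly on $A\times A$,
\begin{equation}\label{cov}
\E\,G(\varphi_\theta(u))G(\varphi_\theta(v))=\E\,G(u)G(v)+2\theta\,\Gamma(u,v)+O(\theta^2).
\end{equation}

In Appendix B we split $\Gamma$ into a smooth part and a small part. Let
$\|\psi\|_*$ be the sum of $\|\psi\|$ and the Lipschitz constant of $\psi$, and
let $\mathcal S=\{r/4\le|x|\le L_0+2\}$.

\begin{lemma}\label{kernel}
For $0<\delta\le r/4$ we can write $\Gamma=\Gamma_1+\Gamma_2$ on $A\times A$,
with the following properties.
\begin{enumerate}
\item[(i)] $\Gamma_1(u,v)=\sum_j\psi_j(u)\psi_j'(v)$, where $\psi_j,\psi_j'\in\HH$
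and $\sum_j\|\psi_j\|_*\|\psi_j'\|_*\le(CL/\delta)^C$.
\item[(ii)] $\Gamma_2$ is a symmetric kernel on $\R^d\times\R^d$ which is supported
in $\mathcal S\times\mathcal S$. For all $u,u'$ we have $\Gamma_2(u,\cdot)\in\HH$ and
$$
\|\Gamma_2(u,\cdot)\|\le C\delta^H,\qquad
\|\Gamma_2(u,\cdot)-\Gamma_2(u',\cdot)\|\le C\min(\delta,|u-u'|)^H.
$$
\end{enumerate}
\end{lemma}

Define the continuous Gaussian fields
$$
Y_1(u)=\sum_j\psi_j(u)G[\psi_j'],\qquad Y_2(u)=G[\Gamma_2(u,\cdot)],\qquad Y=Y_1+Y_2.
$$
Then $\E\,Y(u)G(v)=\Gamma(u,v)$ on $A\times A$. The following identity is the key
step. It shows that a rough field can be differentiated along $a$ in the mean,
with $Y$ playing the part of $a\cdot\nabla G$.

\begin{lemma}\label{virial}
Let $\psi_0=a\cdot\nabla b-\beta^{-1}\Div a$. Then, for all $\theta$,
\begin{equation}\label{identity}
E_\theta\,\nu(Y)=E_\theta\,\nu(\psi_0+\theta k).
\end{equation}
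\end{lemma}

\begin{proof}
On $A$ we have $a\cdot\nabla\ell=k$. So it is enough to prove the case $\theta=0$
for an arbitrary smooth barrier $b$. For a continuous function $g$, put
$$
\Phi_s(g)=\Bigl(\int_Ae^{\beta(g-b\circ\varphi_s)}\det D\varphi_s\,dx\Bigr)^{-1}.
$$
A change of variables shows that $\E\Phi_s(G\circ\varphi_s)=F(b)$ for all $s$.
By (\ref{cov}), the covariances of $G\circ\varphi_s$ and $G+sY$ differ by
$O(s^2)$, uniformly on $A\times A$.

The second derivative of $\Phi_s$ at $g$ is a signed measure on $A\times A$ with
total variation at most $3\beta^2\Phi_s(g)$. Consider independent centered
Gaussian fields $G_0,G_1$ with covariances $K_0,K_1$, and put
$G_z=\sqrt{1-z}\,G_0+\sqrt z\,G_1$. Gaussian interpolation gives
$$
|\E\Phi_s(G_1)-\E\Phi_s(G_0)|\le\tfrac32\beta^2\sup|K_1-K_0|\,
\sup_{0\le z\le1}\E\Phi_s(G_z).
$$
For our two fields the last factor is bounded uniformly in $|s|\le1$, by
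Jensen's inequality. Thus $\E\Phi_s(G+sY)=F(b)+O(s^2)$. The derivative of the
left side at $s=0$ is $-F(b)\,E\nu(Y-\psi_0)$, so $E\nu(Y-\psi_0)=0$.
\end{proof}

If $q$ were zero, then by Lemma \ref{tools}(iii) the law of $G$ would not react
to a tilt of the barrier. But the term $\theta k$ in (\ref{identity}) forces it
to react. We now make this quantitative.

\begin{lemma}\label{lower}
For $L\ge L_0+2$ and $n$ large, $q\ge cL^{-C}$.
\end{lemma}

\begin{proof}
Let $\Theta_i$ be the derivative of $E_\theta\nu(Y_i)$ at $\theta=0$. We
differentiate (\ref{identity}), using (\ref{tilt}) and Lemma \ref{tools}(i).
This gives
\begin{equation}\label{diff}
\lambda(k)=Q(\ell,\psi_0)+\Theta_1+\Theta_2.
\end{equation}
By Lemma \ref{CM}(iii), $\|\psi_0\|\le C\Lambda$. So
$|Q(\ell,\psi_0)|\le C\Lambda\sqrt q$.

\emph{The smooth part.} Lemma \ref{tools}(i) also holds for $E_\theta$, and gives
$$
E_\theta\nu(Y_1)=\sum_j\bigl\{\langle\psi_j,\psi_j'\rangle
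-E_\theta\,G[\psi_j]G[\psi_j']\bigr\}.
$$
For $\psi\in\HH$ we have $|\psi|\le L\|\psi\|_*\kappa$ on $A$. So, by Lemma
\ref{pressure},
$$
(EG[\psi]^2)^{1/2}\le\|\psi\|+|\lambda(\psi)|\le CL\Lambda\|\psi\|_*.
$$
We apply Lemma \ref{tools}(iii) to each product $G[\psi_j]G[\psi_j']$, and
obtain
$$
|\Theta_1|\le CL\Lambda\sqrt q\,\sum_j\|\psi_j\|_*\|\psi_j'\|_*
\le(CL/\delta)^C\Lambda\sqrt q.
$$

\emph{The small part.} Put $h(u)=\langle\Gamma_2(u,\cdot),\ell\rangle$ and
$y(u)=EY_2(u)$. By (\ref{tilt}),
$$
\Theta_2=\lambda(h)-E[\eta\,\nu(y)]-E[\eta\,\nu(Y_2-y)].
$$
Recall that $\|\ell\|\le CL$. Since $\kappa\ge r/4$ on $\mathcal S$, we also have
$\lambda(\mathcal S)\le C\Lambda$. Hence $|\lambda(h)|\le CL\delta^H\Lambda$.

By Lemma \ref{tools}(i) and the symmetry of $\Gamma_2$,
$y=-\int\Gamma_2(v,\cdot)\,\lambda(dv)$. So $y\in\HH$ and
$\|y\|\le C\delta^H\Lambda$. Therefore
$|E[\eta\,\nu(y)]|=|Q(\ell,y)|\le CL\delta^H\Lambda$.

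For the last term let $M=\sup|Y_2-y|$. By Lemmas \ref{tools}(ii) and
\ref{kernel}(ii), the field $Y_2-y$ has sub-Gaussian increments under $E$ with
respect to the metric $C\delta^{H/2}|u-u'|^{H/2}$. It vanishes outside
$\mathcal S$. So Dudley's entropy bound gives $(EM^4)^{1/4}\le C\delta^{H/2}$.
We have $|Y_2-y|\le CM\kappa$, and Lemma \ref{tools}(i) gives
$$
|E[\eta\,\nu(Y_2-y)]|\le CE\bigl[|\eta|M\,\nu(\kappa)\bigr]
=CE\bigl[\partial_\kappa(|\eta|M)-|\eta|M\,G[\kappa]\bigr].
$$
Here $|\partial_\kappa\eta|\le CL$ and $|\partial_\kappa M|\le C\delta^H$. Also
$(E\eta^4)^{1/4}\le CL$ and $(EG[\kappa]^2)^{1/2}\le C\Lambda$. By H\"older's
inequality, the last term is at most $CL\delta^{H/2}\Lambda$. Altogether,
$|\Theta_2|\le CL\delta^{H/2}\Lambda$.

We insert these bounds and $\lambda(k)\ge c\Lambda$ in (\ref{diff}), and divide
by $\Lambda$:
$$
c\le(CL/\delta)^C\sqrt q+CL\delta^{H/2}.
$$
Taking for $\delta$ a small multiple of $L^{-2/H}$ proves the lemma.
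\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
The upper bound is Theorem \ref{th1}(ii). For the lower bound, let $n\to\infty$
in (\ref{goal}), and use Lemma \ref{lower} and (\ref{hess}). If $L=R/T$ exceeds
a suitable constant, then
$$
-\partial_e^2\log f(t)\ge cL^{-C}T^{2-2H}-C\exp(-cL^{4-2H}).
$$
Choose $L_1$ so large that, for all $L\ge L_1$, the second term is at most half
of $cL^{-C}$. Then choose the power of two $R$ with $L_1T\le R<2L_1T$.
\end{proof}

\section{The vertices of the concave majorant}\label{s4}
Ellipticity is not assumed in this section.

\begin{proof}[Proof of Theorem \ref{th3}]
By stationarity of the increments it suffices to take $S=\bar B_1$. Let
$\mathcal V$ be the random compact set of maximizers in question. Define
$$
m_\beta(t)=e^{\beta X(t)}\Big/\int e^{\beta(X(s)-3|s-t|)}\,ds.
$$
If $t_0\in\mathcal V$, then $X(s)\le X(t_0)+2|s-t_0|$ for all $s$. So $t_0$ is
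the unique maximizer of $\hat X(s)=X(s)-3|s-t_0|$. The triangle inequality gives
$m_\beta(t)\ge e^{\beta\hat X(t)}/\int e^{\beta\hat X}$. Hence the integral of
$m_\beta$ over any neighborhood of $t_0$ has lower limit at least one as
$\beta\to\infty$. Taking disjoint neighborhoods and using Fatou's lemma, we get
$$
\E\,\#\mathcal V\le\liminf_{\beta\to\infty}\int\E\,m_\beta(t)\,dt
=\liminf_{\beta\to\infty}\int F_{\beta,\R^d}(b_t+3|x|)\,dt.
$$

The average of the barriers $b_t+3|x|$ and $|x|^2-3|x|$ is $b_{t/2}$, and
$|x|^2-3|x|\ge|x|-4w(x)$. So log-concavity and Lemma \ref{bounds}(ii) give, for
large $\beta$,
$$
F_{\beta,\R^d}(b_t+3|x|)\le\frac{f_\beta(t/2)^2}{F_{\beta,\R^d}(|x|^2-3|x|)}
\le Cf_\beta(t/2)^2.
$$
The function $f_\beta$ is an even log-concave density, so
$f_\beta\le f_\beta(0)$. By Lemma \ref{bounds}(i), $f_\beta(0)\le C$. Hence
$\E\,\#\mathcal V\le C$.

It follows that the convex function $p\mapsto\max_x\{X(x)+2p\cdot x\}$ is, on
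each cube, the maximum of finitely many affine functions. The concave majorant
of $X$ is obtained from it by a Legendre transform. The majorant is finite, so
its supergradients are bounded on bounded sets. It is therefore locally the
minimum of finitely many affine functions.
\end{proof}

\begin{remark}{\rm
By the Hopf--Lax formula, the maximizers in Theorem \ref{th3} determine the
solution of the inviscid Burgers equation with initial potential $G$. The
theorem says that, at any fixed positive time, the velocity field is affine on
the cells of a locally finite polyhedral tessellation. Such fields were studied
numerically in \cite{SAF,VDFN}. For $d=1$ and $H=1/2$ the statement is contained
in \cite{Gr}.}
\end{remark}

\section{Concluding remarks}
Theorem \ref{th1} has a direct statistical consequence. If the normalized error
of an estimator converges in law to $Z$, then, because $Z$ has a density, the
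convergence is uniform over all convex sets \cite{RR}. This covers ellipsoidal
confidence regions, which continuity of the distribution function does not
cover. Moreover, every nonzero linear contrast of $Z$ has a positive, even,
log-concave density, so its quantiles are unique. In the elliptic case, Theorem
\ref{th2} and Caffarelli's contraction theorem \cite{Ca} show that $Z$ is a
Lipschitz image of a standard normal vector. It therefore inherits the Gaussian
concentration and logarithmic Sobolev inequalities, up to a constant.

Two questions remain open. We do not know whether $f$ is strongly log-concave
for every field (\ref{gamma}). Ellipticity entered only through the smoothness
of $\gamma$ and Lemma \ref{CM}(iii), but we do not see how to avoid them. Also,
our constants are not explicit, and it would be useful to know how they depend
on the dimension.

\section{Appendix A}
We prove Lemma \ref{CM}. We have
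$\gamma(x)=\int|e^{i\xi\cdot x}-1|^2\,m(d\xi)$, where, in polar coordinates
$\xi=\rho\omega$,
$$
m(d\xi)=c_H\,\rho^{-1-2H}\,d\rho\,\mu(d\omega).
$$
The space $\HH$ consists of the functions
$\psi(x)=\int(e^{i\xi\cdot x}-1)g(\xi)\,m(d\xi)$ with $g\in L^2(m)$ and
$g(-\xi)=\overline{g(\xi)}$, and $\|\psi\|=\|g\|_{L^2(m)}$. The field
$t\mapsto\{G(t+\cdot)-G(t)\}[\psi]$ is stationary, with spectral measure
$|g|^2m$.

(i) The matrix $\Sigma=\int\omega\omega'\,\mu(d\omega)$ is invertible. Let
$\phi\in C_c^\infty(\R)$ be odd, with $\phi(s)=s$ on $[-1,1]$. Write
$\phi(s)=\int_0^\infty\sin(\rho s)\tilde\phi(\rho)\,d\rho$, with $\tilde\phi$
rapidly decreasing. Put
$$
\ell_{e,1}(x)=\int\phi(\omega\cdot x)\,(\omega\cdot\Sigma^{-1}e)\,\mu(d\omega).
$$
This equals $e\cdot x$ on $B_1$. It corresponds to
$g=-ic_H^{-1}\tilde\phi(\rho)\rho^{1+2H}\,\omega\cdot\Sigma^{-1}e$, which lies in
$L^2(m)$. Set $\ell_{e,R}(x)=R\,\ell_{e,1}(x/R)$. By self-similarity, this
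multiplies the norm by $R^{1-H}$.

(ii) Let $\kappa$ be a large constant multiple of
$$
\int\!\!\int_1^\infty\{1-\cos(\rho\,\omega\cdot x)\}\,\rho^{-2}\,d\rho\,\mu(d\omega).
$$
The inner integral is comparable to $\min(|\omega\cdot x|,1)$. Since $\mu$ is
nondegenerate, $\kappa$ is comparable to $w$. Here $g$ is a multiple of
$\rho^{2H-1}1_{\{\rho\ge1\}}$, so $|g|^2m$ is a multiple of
$\rho^{2H-3}1_{\{\rho\ge1\}}\,d\rho\,\mu(d\omega)$. This measure is finite and has
a finite moment of order $1-H$. Hence $\kappa\in\HH$ and
$\E\{\zeta(t)-\zeta(0)\}^2\le C|t|^{1-H}$. By Kolmogorov's criterion, $\zeta$ has
a continuous version.

(iii) In the elliptic case $m$ has a density which is at least
$c|\xi|^{-d-2H}$. So
$$
\|\psi-\psi(0)\|^2\le C\int|\hat\psi(\xi)|^2|\xi|^{d+2H}\,d\xi.
$$
For $\rho=1$ the right side is at most $CM^2$, by Plancherel's theorem. The
general case follows by scaling. \qed

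\section{Appendix B}
We prove Lemma \ref{kernel}. Let $\chi$ be a smooth even function which is
supported in $B_1$ and equals one on $B_{1/2}$. Put
$$
\Gamma_2(u,v)=-\tfrac14N(u,v)\,\chi\Bigl(\frac{u-v}\delta\Bigr),\qquad
\Gamma_1=\Gamma-\Gamma_2.
$$

(ii) The kernel $\Gamma_2$ is symmetric. It vanishes unless $|u-v|<\delta$ and
one of $u,v$ lies in the support of $k$. So it is supported in
$\mathcal S\times\mathcal S$. The function $a$ is smooth, and $\nabla\gamma$ is
homogeneous of degree $2H-1$ and smooth away from zero. Hence the derivatives
of $\Gamma_2$ of order $j$ in $(u,v)$ are bounded by $C_j|u-v|^{2H-j}$.

By a dyadic partition of unity in $u-v$, write
$\Gamma_2=\sum_\rho\Gamma^\rho$. Here $\rho$ ranges over
$\delta,\delta/2,\delta/4,\dots$, and $\Gamma^\rho$ is supported where $|u-v|$ is
comparable to $\rho$. Each $\Gamma^\rho(u,\cdot)$ vanishes at zero, so Lemma
\ref{CM}(iii) gives
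$$
\|\Gamma^\rho(u,\cdot)\|\le C\rho^H,\qquad
\|\nabla_u\Gamma^\rho(u,\cdot)\|\le C\rho^{H-1}.
$$
The first bound in (ii) follows by summing over $\rho$. The second follows by
summing $C\min(\rho^H,|u-u'|\rho^{H-1})$ over $\rho$.

(i) The kernel $\Gamma_1$ is smooth, and it vanishes when $u=0$ or $v=0$. On
$B_{2L}\times B_{2L}$ its derivatives of order $j$ are bounded by
$C_jL\delta^{-j-1}$. Let $\chi_L(x)=\chi(x/(2L))$. Expand
$\chi_L(u)\chi_L(v)\Gamma_1(u,v)$ in the real trigonometric system $(e_i)$ of the
cube $[-4L,4L]^d$, as $\sum_{i,i'}c_{ii'}e_i(u)e_{i'}(v)$. Since $\Gamma_1$
vanishes when one of its arguments does, we have on $A\times A$
$$
\Gamma_1(u,v)=\sum_{i,i'}c_{ii'}\,\tilde e_i(u)\,\tilde e_{i'}(v),\qquad
\tilde e_i=\chi_Le_i-e_i(0).
$$
By Lemma \ref{CM}(iii), $\|\tilde e_i\|_*\le C(1+|i|)^{d+1}$. Integration by
parts gives, for every $j$,
$$
|c_{ii'}|\le C_j(L/\delta)^{j+1}(1+|i|+|i'|)^{-j}.
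$$
With $j=4d+3$ we obtain
$\sum|c_{ii'}|\,\|\tilde e_i\|_*\|\tilde e_{i'}\|_*\le(CL/\delta)^C$. \qed

\end{document}
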